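\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Win}{\operatorname{Win}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\kl}{\operatorname{kl}}

\title{On Windows and Variances in Finite Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a point $F$ uniformly from the order polytope of an $n$-element
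poset, and put $H(x)=\E F(x)$. The window $\Win(x)$ is the expected length
of the interval in which $F(x)$ can move when all other coordinates are held
fixed. Aires and Kahn conjectured that $\Var F(x)=O(\Win(x))$. We prove
their conjecture in the sharp form
\[
 \Var F(x)\le\frac{\Win(x)}{2+\Win(x)}\,H(x)\bigl(1-H(x)\bigr),
\]
determine all cases of equality, and extend the bound to covariances. We
then show that $F(x)$ is dominated in convex order by a Beta variable whose
parameters depend only on $H(x)$ and $\Win(x)$. This gives sub-Gaussian
tails for every rank in a uniformly random linear extension. As an
application, in a poset of width $w$ the variances of the ranks sum to at
most $n^2(n+1)(w-1)/(6(n+w))$, with equality exactly for $w$ unrelated
chains of the same size.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The \emph{order polytope} of a poset $P$ on $n\ge1$ elements is
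\[
 \OO(P)=\{z\in[0,1]^P:\ z_x\le z_y\text{ whenever }x<y\}.
\]
Let $F$ be a uniformly random point of $\OO(P)$. Ranking its coordinates
produces a uniformly random linear extension $f:P\to\{1,\ldots,n\}$. Put
\[
 H(x)=\E F(x),\qquad h(x)=\E f(x),\qquad \sigma^2(x)=\Var f(x).
\]
When the other coordinates are fixed, $F(x)$ is confined to the interval
with endpoints
\[
 Q(x)=\max_{y<x}F(y),\qquad R(x)=\min_{y>x}F(y).
\]
Here an empty maximum is $0$ and an empty minimum is $1$. Following Aires and
Kahn~\cite{AK}, define the \emph{window} of $x$ and its rank version by
\[
 \Win(x)=\E[R(x)-Q(x)],\qquad \win(x)=(n+1)\Win(x).
\]
Thus $\win(x)$ is the expected distance in $f$ from the last predecessor of
$x$ to its first successor, with $0$ and $n+1$ standing in when there is
none.

An element with a large window has a large variance: conditioning on the
other coordinates gives $\Var F(x)\ge\Win(x)^2/12$~\cite[Section~3]{AK}.
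The converse asks whether an element that is held tightly by its neighbors
can still travel far by moving together with them. Aires and
Kahn~\cite[Conjecture~3.1]{AK} proposed that it cannot.

\begin{conjecture}[Window--variance conjecture]\label{conj:main}
There is an absolute constant $\varepsilon>0$ such that
\[
 \Win(x)>\varepsilon\Var F(x)
\]
for every finite poset $P$ and every $x\in P$.
\end{conjecture}

Both sides have order $1/n$ at the middle of a chain, so the exponent in
this statement cannot be improved. Aires and Kahn describe the conjecture as
basic and difficult to attack. They note that even the extreme combination
$\Win(x)=O(1/n)$ and $\Var F(x)=\Omega(1)$ had not been excluded.

We prove Conjecture~\ref{conj:main} with $\varepsilon=8$, which is the best
possible constant. The proof controls the whole distribution of $F(x)$. It
is also precise enough to give a sharp bound on the total rank variance of a
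poset in terms of its size and width.

\subsection{Main results and proof ideas}

Write $p_x$ for the density of $F(x)$. All our results come from
Theorem~\ref{thm:pointwise}, which states that
\begin{equation}\label{eq:pointwise}
 \E\bigl[(F(x)-H(x))\one_{\{F(x)>t\}}\bigr]
 \le\frac{\Win(x)}2\,t(1-t)\,p_x(t)
 \qquad(0<t<1).
\end{equation}
Integration in $t$ gives the first result, Theorem~\ref{thm:variance}:
\[
 \Var F(x)\le\frac{\Win(x)}{2+\Win(x)}\,H(x)\bigl(1-H(x)\bigr).
\]
Equality holds exactly when $x$ is comparable with everything in its
connected component. Theorem~\ref{thm:covariance} extends the inequality to
$\Cov(F(x),F(y))$. In combination with the lower bound above, the variance
bound shows that, as $n\to\infty$, an element has $\sigma(x)=o(n)$ if and
only if $\win(x)=o(n)$.

To prove \eqref{eq:pointwise}, condition on $F(x)=t$ and on the ideal $I$ of
elements whose coordinates are below $t$. The expected free space below $x$
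is then $t\alpha(I)$, where $1/\alpha(I)$ is $|I|+1$ times the probability
that $x$ comes last in an extension of $I\cup\{x\}$. Fishburn's inequality
makes $\alpha$ increasing, and the random ideal increases stochastically with
$t$. So the free space below $x$ grows at least in proportion to $t$.
Dually, the free space above $x$ shrinks at least in proportion to $1-t$. A
displacement of $x$ therefore creates an imbalance between the two spaces.
On the other hand, $F(x)$ is uniform in its window, and this gives an exact
formula for the imbalance. Comparing the two yields \eqref{eq:pointwise}.

The second result, Theorem~\ref{thm:beta}, compares $F(x)$ with the Beta
distribution for which \eqref{eq:pointwise} is an identity. That
distribution dominates both $F(x)$ and $f(x)/(n+1)$ in convex order. We also
obtain
\[
 \PP\bigl(|f(x)-h(x)|\ge s\bigr)
 \le2\exp\left(-\frac{4s^2}{(n+1)\win(x)}\right).
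\]

The third result, Theorem~\ref{thm:width}, concerns a poset of width $w$.
It states that
\[
 \sum_{x\in P}\sigma^2(x)\le\frac{n^2(n+1)(w-1)}{6(n+w)}.
\]
Along a chain, half the window of an element is at most each of the two
adjacent increments of $H$. A suitable weighted average of these two bounds
makes the sum of the variances telescope, and Dilworth's theorem finishes the
proof.

\subsection{Proof organization}

Section~\ref{sec:window} establishes \eqref{eq:pointwise} and derives the
variance bound, its equality cases, and the covariance bound.
Section~\ref{sec:beta} treats convex order and tails.
Section~\ref{sec:width} contains the extremal theorem for width.

\section{Related work}\label{sec:related}

Stanley~\cite{Stanley81} showed that the distribution of $f(x)$ is
log-concave, and Kahn and Saks~\cite{KS} used the corresponding statement for
rank differences to find a balanced pair in every poset that is not a chain.
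Log-concavity restricts the shape of a distribution but does not determine
its scale. The second-moment inequalities of Chan and Pak~\cite{CP} give
$\sigma(x)\le h(x)$, which allows $\sigma(x)$ to have order $n$ for every
element near the middle of the poset. Since $\win(x)\le2h(x)$, our bound
\eqref{eq:rank-variance} implies this estimate.

Aires and Kahn~\cite{AK} introduced windows in their work on balance in
posets of large width. They proved that every antichain $A$ satisfies
$\sum_{x\in A}\win(x)\ge(n+1)|A|^2/n$. In~\cite{AK2} they showed that some
rank has large variance as soon as one element is incomparable with many
others. These are lower bounds on fluctuations. Windows and variances also
appear in Aires's proof of the Kahn--Saks conjecture~\cite{Aires}, which uses
the upper bound $\sum_y\Cov(F(x),F(y))\le1/4$ and a truncated form of it.
That estimate does not involve the window of $x$.

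The monotonicity we need goes back to Shepp~\cite{Shepp} and
Fishburn~\cite{Fishburn}. Haqi~\cite{Haqi} used Fishburn's inequality to
compare last-element probabilities in nested ideals, and averaged the
comparison over the ideal lattice to prove Kahn's ideal conjecture. We use
the same comparison, with its factorial normalization retained, and also
average it over ideals. Closest to our argument is the work of
Virtanen~\cite{Virtanen}. To prove a conjecture of Chan and Pak refining
Stanley's inequality, he showed that the normalized probability that $x$
immediately follows a lower cover is monotone in the rank of $x$. The
monotonicity in Proposition~\ref{prop:averages} is a continuous counterpart
for expected free space. The FKG inequality for the ideal preceding $x$
appears in Aguilera~\cite[Lemma~1.2]{Aguilera}, and the induction in our
Lemma~\ref{lem:means} follows the pattern of his Lemma~1.1.

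In probabilistic terms, the left side of \eqref{eq:pointwise} divided by
$p_x(t)$ is the \emph{Stein kernel} of $F(x)$~\cite{Stein}. Beta
distributions have kernels proportional to $t(1-t)$; see~\cite{GR}. Passing
from a bound on the kernel to concentration is a known
method~\cite{NV,Saumard}, and Section~\ref{sec:beta} includes the short
arguments required here. The new ingredient is the bound on the kernel.

\section{Preliminaries and notation}\label{sec:preliminaries}

Subsets of $P$ carry the induced order. We abbreviate $S\cup\{x\}$ and
$S\setminus\{x\}$ to $S+x$ and $S-x$, and $\Max S$ is the set of maximal
elements of $S$. An \emph{ideal} is closed downward and a \emph{filter} is
closed upward. \emph{Components} are those of the comparability graph.
Reversing the order of $P$ replaces $F$ by $1-F$ and preserves windows; we
call this \emph{duality}.

If $S$ has $e(S)$ linear extensions, then $\OO(S)$ has
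volume~\cite{Stanley86}
\[
 v(S)=\frac{e(S)}{|S|!},\qquad v(\varnothing)=1.
\]
Given $f$, the coordinate $F(x)$ is distributed as the $f(x)$th smallest of
$n$ independent uniform variables on $[0,1]$. Hence
\begin{equation}\label{eq:order-statistics}
 \E[F(x)\mid f]=\frac{f(x)}{n+1},\qquad
 \E[F(x)^2\mid f]=\frac{f(x)(f(x)+1)}{(n+1)(n+2)}.
\end{equation}
It follows that $h(x)=(n+1)H(x)$ and
\begin{equation}\label{eq:conversion}
 \Var F(x)=\frac{\sigma^2(x)}{(n+1)(n+2)}+\frac{H(x)(1-H(x))}{n+2}.
\end{equation}
Given all other coordinates, $F(x)$ is uniform on $[Q(x),R(x)]$, so
\begin{equation}\label{eq:half-window}
 \E[F(x)-Q(x)]=\E[R(x)-F(x)]=\tfrac12\Win(x).
\end{equation}

We use two correlation inequalities.

\begin{theorem}[Fishburn~\cite{Fishburn}]\label{thm:fishburn}
If $S$ and $S'$ are both ideals or both filters of a finite poset, then
\[
 v(S\cup S')\,v(S\cap S')\ge v(S)\,v(S').
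\]
\end{theorem}

\begin{theorem}[FKG inequality~\cite{FKG}]\label{thm:fkg}
Let $\LL$ be a finite family of sets closed under union and intersection.
Let $\mu$ be a probability measure on $\LL$ such that
$\mu(I\cup I')\mu(I\cap I')\ge\mu(I)\mu(I')$ for all $I,I'\in\LL$. Then any
two nondecreasing functions on $\LL$ have nonnegative covariance under $\mu$.
\end{theorem}

\section{Window--variance bound}\label{sec:window}

This section proves the following three statements. The second settles
Conjecture~\ref{conj:main}.

\begin{theorem}[Pointwise window inequality]\label{thm:pointwise}
For every finite poset $P$, every $x\in P$, and every $t\in(0,1)$,
\[
 \E\bigl[(F(x)-H(x))\one_{\{F(x)>t\}}\bigr]
 \le\frac{\Win(x)}2\,t(1-t)\,p_x(t).
\]
\end{theorem}

\begin{theorem}\label{thm:variance}
Every element $x$ of an $n$-element poset satisfies
\begin{equation}\label{eq:variance}
 \Var F(x)\le\frac{\Win(x)}{2+\Win(x)}\,H(x)\bigl(1-H(x)\bigr),
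\end{equation}
or equivalently
\begin{equation}\label{eq:rank-variance}
 \sigma^2(x)\le
 \frac{\win(x)-2}{2n+2+\win(x)}\,h(x)\bigl(n+1-h(x)\bigr).
\end{equation}
Equality holds if and only if $x$ is comparable with every element of its
component. In particular, $\Win(x)>8\Var F(x)$, and $8$ cannot be replaced
by a larger constant.
\end{theorem}

\begin{theorem}\label{thm:covariance}
All elements $x,y$ of a finite poset satisfy
\begin{equation}\label{eq:covariance}
 \Cov(F(x),F(y))\le\frac{\Win(x)}{2+\Win(x)}
 \Bigl(\min\{H(x),H(y)\}-H(x)H(y)\Bigr).
\end{equation}
\end{theorem}

For this section and the next, fix $x\in P$. Write $H,Q,R,p$ for
$H(x),Q(x),R(x),p_x$, and set
\[
 T=F(x),\qquad A=T-Q,\qquad B=R-T,\qquad c=\tfrac12\Win(x),
\]
so that $\E A=\E B=c$ by \eqref{eq:half-window}. Put
\[
 K(t)=\E\bigl[(T-H)\one_{\{T>t\}}\bigr]=\int_0^t(H-s)p(s)\,ds.
\]
The function $K$ vanishes at $0$ and $1$. It increases on $[0,H]$ and
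decreases on $[H,1]$, so it is nonnegative. Integration by parts gives
\begin{equation}\label{eq:kernel}
 \Cov(T,\varphi(T))=\int_0^1\varphi'(t)K(t)\,dt
 \qquad\bigl(\varphi\in C^1[0,1]\bigr).
\end{equation}

\subsection{Monotonicity of the free space}

Let $D=\{y:y<x\}$, and let $\LL$ be the family of ideals that contain $D$ and
omit $x$. This family is closed under union and intersection, and its
smallest member is $D$. For $I\in\LL$, the set $I+x$ is an ideal. The sets
$J_I=P\setminus(I+x)$ and $J_I+x$ are filters, and $J_I$ contains every
successor of $x$. Define the positive numbers
\[
 \alpha(I)=\frac{v(I+x)}{v(I)},\qquad
 \beta(I)=\frac{v(J_I+x)}{v(J_I)}.
\]
The random set $\mathbf I=\{y:F(y)<T\}$ belongs to $\LL$ almost surely.

\begin{lemma}\label{lem:decomposition}
The joint density of $(T,\mathbf I)$ on $(0,1)\times\LL$ is
\begin{equation}\label{eq:joint}
 p(t,I)=\frac{v(I)\,v(J_I)}{v(P)}\,t^{|I|}(1-t)^{n-1-|I|}.
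\end{equation}
Given $T=t$ and $\mathbf I=I$, the vectors $F|_I/t$ and $(F|_{J_I}-t)/(1-t)$
are independent and uniform on $\OO(I)$ and $\OO(J_I)$. Under this
conditioning, $A$ and $B$ are independent, with means $t\alpha(I)$ and
$(1-t)\beta(I)$.
\end{lemma}

\begin{proof}
Consider a vector whose coordinates lie in $[0,t)$ on $I$, equal $t$ at $x$,
and lie in $(t,1]$ on $J_I$. It respects all relations between different
parts, because $I$ and $I+x$ are ideals. So it belongs to $\OO(P)$ exactly
when its restrictions to $I$ and $J_I$ preserve order. Rescaling the two
restrictions proves the first two assertions.

Given $T=t$ and $\mathbf I=I$, the variable $A$ depends only on $F|_I$, and
$B$ only on $F|_{J_I}$. Let $G$ be uniform on $\OO(I)$. The element $x$ is
maximal in $I+x$, and its predecessors form $D$. Integrating out its
coordinate gives
\begin{equation}\label{eq:alpha}
 \alpha(I)=\E\Bigl[1-\max_{y\in D}G(y)\Bigr].
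\end{equation}
Thus $A$ has conditional mean $t\alpha(I)$. The statement for $B$ is dual.
\end{proof}

In particular, $p(t)=\sum_Ip(t,I)$ is a polynomial that is positive on
$(0,1)$. Write $\E_t$ and $\Cov_t$ for expectation and covariance under the
measure $\mu_t(I)=p(t,I)/p(t)$ on $\LL$, and put
\[
 \bar\alpha(t)=\E_t\alpha,\qquad \bar\beta(t)=\E_t\beta.
\]

\begin{lemma}\label{lem:increasing}
Each $\mu_t$ satisfies the hypothesis of the FKG inequality. If $g$ is
nondecreasing on $\LL$, then $\E_tg$ is nondecreasing in $t$.
\end{lemma}

\begin{proof}
We have $J_{I\cup I'}=J_I\cap J_{I'}$, $J_{I\cap I'}=J_I\cup J_{I'}$, and
$|I\cup I'|+|I\cap I'|=|I|+|I'|$. The first claim therefore follows from
\eqref{eq:joint} and the two forms of Theorem~\ref{thm:fishburn}. Since
$\mu_t(I)$ is proportional to $v(I)v(J_I)(t/(1-t))^{|I|}$, the FKG inequality
gives
\[
 \frac{d}{dt}\E_tg=\frac{\Cov_t(g(I),|I|)}{t(1-t)}\ge0.\qedhere
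\]
\end{proof}

\begin{proposition}\label{prop:averages}
The function $\alpha$ is nondecreasing on $\LL$, and $\beta$ is
nonincreasing. Consequently $\bar\alpha$ is nondecreasing on $(0,1)$,
$\bar\beta$ is nonincreasing, and
\begin{equation}\label{eq:negative}
 \E_t[\alpha\beta]\le\bar\alpha(t)\bar\beta(t).
\end{equation}
\end{proposition}

\begin{proof}
Take $I\subseteq I'$ in $\LL$. The ideals $I+x$ and $I'$ have union $I'+x$
and intersection $I$, so Theorem~\ref{thm:fishburn} gives
$\alpha(I')\ge\alpha(I)$. The filters $J_{I'}+x$ and $J_I$ have union
$J_I+x$ and intersection $J_{I'}$, so $\beta(I)\ge\beta(I')$. The remaining
assertions follow by applying Lemma~\ref{lem:increasing} and the FKG
inequality to $\alpha$ and $-\beta$.
\end{proof}

\subsection{The pointwise inequality}

The next identity computes the imbalance between the two free spaces.

\begin{lemma}\label{lem:imbalance}
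For every $t\in(0,1)$,
\[
 \E\bigl[(A-B)\one_{\{T>t\}}\bigr]=t(1-t)\,p(t)\,\E_t[\alpha\beta].
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be continuous on $[0,1]$, and put
$\Phi(s)=\int_0^s\varphi(t)\,dt$. The function $(s-Q)(R-s)$ vanishes at $Q$
and $R$, and its derivative is $(R-s)-(s-Q)$. Therefore
\[
 \int_Q^R\bigl((s-Q)-(R-s)\bigr)\Phi(s)\,ds
 =\int_Q^R(s-Q)(R-s)\varphi(s)\,ds.
\]
Given the other coordinates, $T$ is uniform on $[Q,R]$. Dividing by $R-Q$
and taking expectations gives $\E[(A-B)\Phi(T)]=\E[AB\varphi(T)]$. By
Fubini's theorem on the left and Lemma~\ref{lem:decomposition} on the right,
this says
\[
 \int_0^1\varphi(t)\,\E\bigl[(A-B)\one_{\{T>t\}}\bigr]\,dt
 =\int_0^1\varphi(t)\,t(1-t)\,p(t)\,\E_t[\alpha\beta]\,dt.
\]
The two functions multiplying $\varphi$ are continuous, and $\varphi$ is
arbitrary, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
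Fix $t\in(0,1)$. For a random variable $X$, write
\[
 X^{>}=\E[X\one_{\{T>t\}}],\qquad X^{<}=\E[X\one_{\{T<t\}}].
\]
Lemma~\ref{lem:decomposition} gives $\E[A\mid T]=T\bar\alpha(T)$ and
$\E[B\mid T]=(1-T)\bar\beta(T)$. By Proposition~\ref{prop:averages},
\begin{equation}\label{eq:four}
\begin{aligned}
 A^{>}&\ge\bar\alpha(t)\,T^{>},&\qquad
 B^{>}&\le\bar\beta(t)\,(1-T)^{>},\\
 A^{<}&\le\bar\alpha(t)\,T^{<},&
 B^{<}&\ge\bar\beta(t)\,(1-T)^{<}.
\end{aligned}
\end{equation}
All these quantities are nonnegative. Since $A^{>}+A^{<}=B^{>}+B^{<}=c$,
\[
 A^{>}B^{<}-A^{<}B^{>}=c\,(A^{>}-B^{>}).
\]
Similarly, $T^{>}+T^{<}=H$ and $(1-T)^{>}+(1-T)^{<}=1-H$ give
\[
 T^{>}(1-T)^{<}-T^{<}(1-T)^{>}=(1-H)\,T^{>}-H\,(1-T)^{>}=K(t).
\]
Combining these two identities with \eqref{eq:four}, we obtain
\[
 \bar\alpha(t)\bar\beta(t)K(t)\le c\,(A^{>}-B^{>}).
\]
By Lemma~\ref{lem:imbalance} and \eqref{eq:negative}, the right side is at
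most $c\,t(1-t)p(t)\bar\alpha(t)\bar\beta(t)$. Dividing by the positive
number $\bar\alpha(t)\bar\beta(t)$ gives
\begin{equation}\label{eq:K-bound}
 K(t)\le c\,t(1-t)\,p(t),
\end{equation}
as required.
\end{proof}

\subsection{The variance bound and its equality cases}

\begin{lemma}\label{lem:constant}
If $\alpha$ is constant on $\LL$, then no element incomparable with $x$ lies
above a member of $D$.
\end{lemma}

\begin{proof}
Suppose that such elements exist, and let $y$ be minimal among them. Put
$E=\{z:z<y\}\setminus D$. Every element of $E$ is incomparable with $x$. It
lies above no member of $D$ by the choice of $y$, and below no member of $D$
because $D$ is an ideal. Thus $I=D\cup E$ satisfies
$\OO(I)=\OO(D)\times\OO(E)$, and both $I$ and $I+y$ belong to $\LL$.

Let $G$ be uniform on $\OO(I)$, and put $M=\max_{z\in D}G(z)$ and
$M'=\max_{z<y}G(z)$. Both $x$ and $y$ are maximal in $I+x+y$. Integrating
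out their coordinates, as in \eqref{eq:alpha}, gives
\[
 \alpha(I+y)-\alpha(I)
 =\frac{\E[(1-M)(1-M')]}{\E[1-M']}-\E[1-M]
 =\frac{\Cov(M,M')}{\E[1-M']}.
\]
The polytope $\OO(D)$ is the part of a cone on which the largest coordinate
is at most $1$. Hence $M$ has density $|D|s^{|D|-1}$ on $[0,1]$ and is
independent of the pair $(G|_D/M,\,G|_E)$. Condition on this pair. Then
$M'=\max\{\theta M,\eta\}$, where
\[
 \theta=\max_{z\in D,\ z<y}G(z)/M,\qquad \eta=\max_{z\in E}G(z)
\]
are fixed. So $M'$ is a nondecreasing function of $M$, and its conditional
covariance with $M$ is nonnegative. This covariance is positive when
$\eta<\theta$. That event has positive probability, since $\theta>0$ almost
surely, $\eta$ is independent of $\theta$, and $\PP(\eta<s)>0$ for every
$s>0$. The conditional mean of $M$ is constant, so averaging gives
$\Cov(M,M')>0$. Thus $\alpha(I+y)>\alpha(I)$, a contradiction.
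\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
By \eqref{eq:kernel} and \eqref{eq:K-bound},
\[
 \Var T=\int_0^1K(t)\,dt\le c\,\E[T(1-T)]=c\bigl(H(1-H)-\Var T\bigr).
\]
Since $c/(1+c)=\Win(x)/(2+\Win(x))$, this is \eqref{eq:variance}.
Substitution of \eqref{eq:conversion} turns it into
\eqref{eq:rank-variance}.

Suppose that equality holds. By continuity, \eqref{eq:K-bound} is then an
equality for all $t$. Put $d=|D|$. As $t\to0$, formula \eqref{eq:joint}
gives $p(t)\sim\rho t^d$ for some $\rho>0$, and therefore
$K(t)\sim H\rho t^{d+1}/(d+1)$. It follows that $c=H/(d+1)$. Every extension
of $D+x$ ends in $x$, so $\alpha(D)=1/(d+1)$. Consequently
\[
 \E\bigl[T\bigl(\alpha(\mathbf I)-\alpha(D)\bigr)\bigr]=c-\frac H{d+1}=0.
\]
The integrand is nonnegative by Proposition~\ref{prop:averages}, and every
member of $\LL$ has positive probability. Hence $\alpha$ is constant.

By Lemma~\ref{lem:constant}, an element incomparable with $x$ lies above no
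predecessor of $x$. By transitivity it lies below none. Equality in
\eqref{eq:variance} is preserved by duality, so such an element is also
incomparable with every successor of $x$. Thus $x$, its predecessors, and
its successors form a whole component.

Conversely, suppose that $x$ is comparable with every element of its
component, which has size $m$. The restriction of $F$ to that component is
uniform on its order polytope. So $Q,T,R$ are the order statistics with
indices $d,d+1,d+2$ of $m$ independent uniform variables, where the indices
$0$ and $m+1$ stand for the endpoints $0$ and $1$. Then
\[
 \Win(x)=\frac2{m+1},\qquad \Var T=\frac{H(1-H)}{m+2},
\]
which is equality in \eqref{eq:variance}.

Finally, $H(1-H)\le1/4$ and $\Win(x)>0$ give $\Var T<\Win(x)/8$. For the
middle element of a chain of odd size $m$, the ratio $\Win(x)/\Var T$ equals
$8(m+2)/(m+1)$, which tends to $8$.
\end{proof}

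\subsection{Covariances}

Fix $y\in P$. For $S\subseteq P$ containing $y$, let $H_S$ be the mean of
the $y$-coordinate of a uniform point of $\OO(S)$. If $y\notin S$, put
$H_S=1$.

\begin{lemma}\label{lem:means}
If $S\subseteq S'$ are ideals, then $H_{S'}\le H_S$. If $S\subseteq S'$ are
filters containing $y$, then $H_{S'}\ge H_S$.
\end{lemma}

\begin{proof}
The second statement follows from the first by duality. For the first, we
may assume $S'=S+b$, and we use induction on $|S|$. There is nothing to
prove if $y\notin S$, so assume $y\in S$.

For $a\in\Max S$, put $\lambda_S(a)=v(S-a)/v(S)$. This is $|S|$ times the
probability that a uniform extension of $S$ ends in $a$. Conditioning on the
last element in the expected rank of $y$ gives
\begin{equation}\label{eq:recurrence}
 (|S|+1)H_S=\sum_{a\in\Max S}\lambda_S(a)H_{S-a},
 \qquad \sum_{a\in\Max S}\lambda_S(a)=|S|.
\end{equation}
The convention $H_{S-y}=1$ makes the term $a=y$ correct, if it occurs. The
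same identities hold for $S'$.

Let $a\in\Max S'$ with $a\ne b$. Then $a\in\Max S$, and
Theorem~\ref{thm:fishburn} for $S'-a$ and $S$ gives
$\lambda_{S'}(a)\le\lambda_S(a)$. The induction hypothesis gives
$H_{S'-a}\le H_{S-a}$ for these $a$, and $H_S\le H_{S-a}$ for every
$a\in\Max S$. The term $a=b$ vanishes in the first sum below, so
\begin{align*}
 (|S'|+1)(H_{S'}-H_S)
 &=-H_S+\sum_{a\in\Max S'}\lambda_{S'}(a)(H_{S'-a}-H_S)\\
 &\le-H_S+\sum_{a\in\Max S}\lambda_S(a)(H_{S-a}-H_S)=0.
\end{align*}
Both equalities follow from \eqref{eq:recurrence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covariance}]
The case $y=x$ is \eqref{eq:variance}, so let $y\ne x$. Put
$\psi(t)=\E[F(y)\mid T=t]$. By Lemma~\ref{lem:decomposition}, we have
$\psi(t)/t=\E_tg_t$, where
\[
 g_t(I)=
 \begin{cases}
  H_I,&y\in I,\\[2pt]
  1+\dfrac{1-t}{t}\,H_{J_I},&y\in J_I.
 \end{cases}
\]
The first expression is at most $1$ and the second is at least $1$. By
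Lemma~\ref{lem:means}, each is nonincreasing in $I$. Hence $g_t$ is
nonincreasing on $\LL$. It is also nonincreasing in $t$. For $s<t$,
Lemma~\ref{lem:increasing} now gives $\E_tg_t\le\E_tg_s\le\E_sg_s$. Thus
$\psi(t)/t$ is nonincreasing.

The function $\psi$ is rational and bounded on $(0,1)$, so it extends
smoothly to $[0,1]$, and we have shown that $\psi'(t)\le\psi(t)/t$. Using
\eqref{eq:kernel}, $K\ge0$, and \eqref{eq:K-bound}, we obtain
\begin{align*}
 \Cov(T,F(y))=\int_0^1\psi'(t)K(t)\,dt
 &\le c\int_0^1(1-t)\psi(t)p(t)\,dt\\
 &=c\bigl((1-H)H(y)-\Cov(T,F(y))\bigr).
\end{align*}
So $(1+c)\Cov(T,F(y))\le c(1-H)H(y)$. By duality, the left side is also at
most $cH(1-H(y))$. The smaller of these two bounds gives
\eqref{eq:covariance}.
\end{proof}

\section{Beta comparison and concentration}\label{sec:beta}

We keep the notation $H=H(x)$ and $c=\Win(x)/2$. For $0<t<1$, put
\begin{equation}\label{eq:kl}
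 \kl(H,t)=H\log\frac Ht+(1-H)\log\frac{1-H}{1-t}
 =\int_H^t\frac{u-H}{u(1-u)}\,du.
\end{equation}

\begin{theorem}\label{thm:beta}
Let $X$ be either $F(x)$ or $f(x)/(n+1)$, and let $Y$ have the Beta
distribution with parameters $H/c$ and $(1-H)/c$. Then
\begin{equation}\label{eq:convex}
 \E\varphi(X)\le\E\varphi(Y)
\end{equation}
for every continuous convex function $\varphi$ on $[0,1]$. Moreover,
\begin{equation}\label{eq:chernoff}
 \PP(X\ge t)\le e^{-\kl(H,t)/c}\quad(H<t<1),\qquad
 \PP(X\le t)\le e^{-\kl(H,t)/c}\quad(0<t<H).
\end{equation}
\end{theorem}

In the equality cases of Theorem~\ref{thm:variance}, $F(x)$ has exactly the
distribution of $Y$.

\begin{corollary}\label{cor:tails}
For every $s>0$,
\[
 \PP\bigl(|f(x)-h(x)|\ge s\bigr)\le
 2\exp\left(-\frac{s^2}{\win(x)\min\{(n+1)/4,\ h(x)+s\}}\right).
\]
In particular, if $n\ge2$, then with probability at least $1-2/n$ every
$x\in P$ satisfies
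\[
 |f(x)-h(x)|\le\sqrt{\tfrac12(n+1)\win(x)\log n}.
\]
\end{corollary}

\subsection{Convex order}

\begin{proof}[Proof of \eqref{eq:convex}]
By \eqref{eq:order-statistics} and Jensen's inequality, for either choice of
$X$ we have
\begin{equation}\label{eq:jensen}
 \E\varphi(X)\le\E\varphi(T).
\end{equation}
So it suffices to compare $T$ with $Y$. Both have mean $H$. The density $q$
of $Y$ satisfies $\bigl(c\,t(1-t)q(t)\bigr)'=(H-t)q(t)$, and $t(1-t)q(t)$
tends to zero at both endpoints. Therefore
\begin{equation}\label{eq:beta-kernel}
 \E\bigl[(Y-H)\one_{\{Y>t\}}\bigr]=c\,t(1-t)q(t).
\end{equation}

Put $\Delta(t)=\E(T-t)_+-\E(Y-t)_+$. This function is continuous on $[0,1]$
and vanishes at both endpoints. Suppose that its maximum is positive and is
attained at $t\in(0,1)$. Then $\Delta'(t)=0$ and $\Delta''(t)\le0$, which say
that $\PP(T>t)=\PP(Y>t)$ and $p(t)\le q(t)$. By the equality of these tail
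probabilities, followed by \eqref{eq:K-bound} and \eqref{eq:beta-kernel},
\[
 \Delta(t)=K(t)-\E\bigl[(Y-H)\one_{\{Y>t\}}\bigr]
 \le c\,t(1-t)\bigl(p(t)-q(t)\bigr)\le0.
\]
This contradiction shows that $\Delta\le0$. A continuous convex function is
a uniform limit of its piecewise linear interpolants. Each interpolant is an
affine function plus a nonnegative combination of functions
$s\mapsto(s-t)_+$. Hence \eqref{eq:convex} follows.
\end{proof}

\subsection{Tail bounds}

\begin{proof}[Proof of \eqref{eq:chernoff}]
By duality it suffices to prove the first inequality. For $\theta\ge0$, put
$\Lambda(\theta)=\log\E e^{\theta T}$ and $m(\theta)=\Lambda'(\theta)$. Thus
$m(\theta)$ is the mean of $T$ under the law tilted by $e^{\theta T}$. Since
$p>0$ on $(0,1)$, it increases strictly from $H$ and tends to $1$. By
\eqref{eq:kernel} and \eqref{eq:K-bound},
\[
 \E\bigl[(T-H)e^{\theta T}\bigr]
 \le c\theta\,\E\bigl[T(1-T)e^{\theta T}\bigr].
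\]
Divide by $\E e^{\theta T}$ and apply Jensen's inequality under the tilted
law. This gives
\[
 m(\theta)-H\le c\theta\,m(\theta)\bigl(1-m(\theta)\bigr).
\]
For $H<t<1$, choose $\theta_t$ with $m(\theta_t)=t$. Then
\[
 \theta_tt-\Lambda(\theta_t)=\int_0^{\theta_t}\theta\,m'(\theta)\,d\theta
 \ge\frac1c\int_H^t\frac{u-H}{u(1-u)}\,du=\frac{\kl(H,t)}c.
\]
Markov's inequality and \eqref{eq:jensen} give
$\PP(X\ge t)\le\exp(\Lambda(\theta_t)-\theta_tt)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tails}]
Take $X=f(x)/(n+1)$ and $t=H\pm s/(n+1)$. If $t\notin(0,1)$, the
corresponding tail is empty. Otherwise, every $u$ between $H$ and $t$
satisfies
\[
 u(1-u)\le b:=\min\Bigl\{\frac14,\ H+\frac s{n+1}\Bigr\}.
\]
So \eqref{eq:kl} gives $\kl(H,t)\ge(t-H)^2/(2b)$. Substituting this and
$c=\win(x)/(2n+2)$ in \eqref{eq:chernoff} proves the first assertion. When
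$s^2=\frac12(n+1)\win(x)\log n$, the bound is at most $2n^{-2}$. A union
bound over $x$ proves the second.
\end{proof}

\section{The width--variance bound}\label{sec:width}

If $f'$ is an independent copy of $f$, then
$\E\sum_x(f(x)-f'(x))^2=2\sum_x\sigma^2(x)$. The next theorem therefore
bounds the expected Spearman distance between two random linear extensions
in terms of the width, that is, the maximum size of an antichain.

\begin{theorem}\label{thm:width}
An $n$-element poset of width $w$ satisfies
\begin{equation}\label{eq:width}
 \sum_{x\in P}\Var F(x)\le\frac{wn}{6(n+w)},\qquad
 \sum_{x\in P}\sigma^2(x)\le\frac{n^2(n+1)(w-1)}{6(n+w)}.
\end{equation}
Each inequality is an equality if and only if the components of $P$ are $w$
chains of the same size.
\end{theorem}

\subsection{Total variance along a chain}

\begin{proposition}\label{prop:chain}
Every chain $C$ of size $m\ge1$ in a finite poset satisfies
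\[
 \sum_{x\in C}\Var F(x)\le\frac m{6(m+1)}.
\]
Equality holds if and only if $C$ is a component.
\end{proposition}

\begin{proof}
Write $C=\{x_1<\cdots<x_m\}$. Put $t_i=H(x_i)$ and $c_i=\Win(x_i)/2$ for
$1\le i\le m$. Set $t_0=0$, $t_{m+1}=1$, and $d_i=t_i-t_{i-1}$ for
$1\le i\le m+1$. With the conventions $F(x_0)=0$ and $F(x_{m+1})=1$, we have
$Q(x_i)\ge F(x_{i-1})$ and $R(x_i)\le F(x_{i+1})$. Hence
\eqref{eq:half-window} gives $c_i\le\min\{d_i,d_{i+1}\}$.

The function $s/(1+s)$ is strictly increasing, and the positive weights
$(1+t_i)/3$ and $(2-t_i)/3$ sum to one. So \eqref{eq:variance} implies
\begin{equation}\label{eq:weighted}
 \Var F(x_i)\le t_i(1-t_i)\left(
 \frac{1+t_i}3\cdot\frac{d_i}{1+d_i}
 +\frac{2-t_i}3\cdot\frac{d_{i+1}}{1+d_{i+1}}\right).
\end{equation}
Sum over $i$ and collect the coefficient of $d_i/(1+d_i)$. With $a=t_{i-1}$
and $b=t_i$, this coefficient is
\[
 \frac{b(1-b)(1+b)+a(1-a)(2-a)}3=\frac{(1+b-a)(2a+b-a^2-ab-b^2)}3.
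\]
The formula is also correct for $i=1$ and $i=m+1$, where the term absent from
the sum is zero. Since $1+b-a=1+d_i$, the contribution of the index $i$ is
\[
 \frac{(b-a)(2a+b-a^2-ab-b^2)}3
 =\frac{b^2-a^2}2-\frac{b^3-a^3}3-\frac{d_i^2}6.
\]
The first two terms telescope. As $d_1+\cdots+d_{m+1}=1$, the
Cauchy--Schwarz inequality gives
\[
 \sum_{i=1}^m\Var F(x_i)\le\frac16\Bigl(1-\sum_{i=1}^{m+1}d_i^2\Bigr)
 \le\frac m{6(m+1)}.
\]

Equality requires equality in \eqref{eq:weighted}, and hence
$c_i=d_i=d_{i+1}$, for every $i$. Then $Q(x_i)=F(x_{i-1})$ almost surely. For
$i=1$ this says that $x_1$ is minimal in $P$. For $i>1$ it says that each
$z<x_i$ has $f(z)\le f(x_{i-1})$ in every extension, so $z\le x_{i-1}$. By
induction, $C$ is an ideal. Dually it is a filter, and hence a component.
Conversely, if $C$ is a component, its coordinates are the order statistics
of $m$ independent uniform variables. Their variances sum to
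\[
 \sum_{i=1}^m\frac{i(m+1-i)}{(m+1)^2(m+2)}=\frac m{6(m+1)}.\qedhere
\]
\end{proof}

\subsection{Summing over a chain partition}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By Dilworth's theorem~\cite{Dilworth}, a poset of width $w$ can be
partitioned into $w$ nonempty chains. Let their sizes be $m_1,\ldots,m_w$.
Proposition~\ref{prop:chain} and the strict concavity of $s/(1+s)$ give
\[
 \sum_{x\in P}\Var F(x)\le\frac16\sum_{j=1}^w\frac{m_j}{m_j+1}
 \le\frac{wn}{6(n+w)}.
\]
Equality holds exactly when every chain is a component and all the $m_j$ are
equal.

The values of $f$ are $1,\ldots,n$, and the coordinates of $F$ are a
rearrangement of $n$ independent uniform variables. Thus
$\sum_xf(x)^2=n(n+1)(2n+1)/6$ and $\sum_x\E F(x)^2=n/3$. Using
$h(x)=(n+1)H(x)$, we find
\[
 \sum_{x\in P}\sigma^2(x)=(n+1)^2\sum_{x\in P}\Var F(x)-\frac{n(n+1)}6.
\]
This identity makes the two inequalities in \eqref{eq:width} equivalent.
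\end{proof}

\end{document}
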